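\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\B{\mathbb B}
\newcommand\PP{\mathbb P}
\newcommand\Pol{\mathcal P}
\newcommand\En{\mathcal E}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\let\phi=\varphi

\title{\bf The remainder in the spectral radius type formula\\ for composition operators in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $\Omega\subseteq\C^N$ be the ball, the polydisk, or any bounded symmetric domain, and let $\phi$ be a non-degenerate map, holomorphic near $\overline\Omega$, with $\phi(\overline\Omega)\subseteq\Omega$. We prove that the approximation numbers of $C_\phi$ on $H^2(\Omega)$ are $n^{O(1)}\exp(-\gamma n^{1/N})$, where $\gamma$ is given by the Monge-Amp\`ere capacity of $\phi(\Omega)$. This extends to all bounded convex domains, to a large class of Banach spaces, and to H\"older symbols with H\"older regular range, for which the power of $n$ cannot be removed. For general symbols with relatively compact range we obtain non-asymptotic two-sided bounds, and we show that $a_n(C_\phi)^{n^{-1/N}}$ may have no limit when $N\ge2$. We also obtain a remainder term in Kolmogorov's problem on widths.
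\medskip

\noindent\emph{MSC 2020 numbers} -- \emph{Primary}: 47B33 -- \emph{Secondary}: 32A35 -- 32U20 -- 41A46 -- 47B06

\section{Introduction}

For an analytic self-map $\phi$ of the unit disk $\D$, the exponential rate of decay of the approximation numbers of $C_\phi f=f\circ\phi$ on $H^2(\D)$ depends only on the range of $\phi$. Indeed, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LQR1} showed that:
\begin{equation}\label{dim1}
\lim_{n\to\infty}[a_n(C_\phi)]^{1/n}=\exp\big(-1/\tau[\phi(\D)]\big),
\end{equation}
where $\tau$ is the Green capacity.

In a domain $\Omega$ of $\C^N$ the right scale is $n^{1/N}$ (\cite{BLQR}), and one considers:
\[
\beta_N^-(C_\phi)=\liminf_{n\to\infty}[a_{n^N}(C_\phi)]^{1/n},\qquad
\beta_N^+(C_\phi)=\limsup_{n\to\infty}[a_{n^N}(C_\phi)]^{1/n}.
\]
Let $\Gamma_N(E)=\exp[-(N!/\tau(E))^{1/N}]$, where $\tau$ is now the normalized Monge-Amp\`ere capacity in $\Omega$. Continuing \cite{LQR2}, the same authors proved in \cite{LQR3} that, on the Hardy space of suitable bounded symmetric domains, every non-degenerate $\phi$ with relatively compact range satisfies:
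\begin{equation}\label{old}
\Gamma_N[\phi(\Omega)]\le\beta_N^-(C_\phi)\le\beta_N^+(C_\phi)\le\Gamma_N\big[\overline{\phi(\Omega)}\big].
\end{equation}
They also gave conditions for the extreme terms to be equal, for instance that $\phi$ be holomorphic near $\overline\Omega$ and $\partial\Omega$ be of class $C^1$. This determines $a_n(C_\phi)$ up to a factor $\exp(o(n^{1/N}))$.

The proof of \eqref{old} rests on the solution, by Zakharyuta \cite{Za} and Nivoche \cite{Ni}, of Kolmogorov's problem on the widths of classes of holomorphic functions. Bandtlow and Nivoche \cite{BN} later treated all non-pluripolar compact subsets of strictly hyperconvex domains, and Finski \cite{Fi} recently treated domains of Stein manifolds. These works give the leading term only. For $N\ge2$, we know of no estimate of the remainder, apart from cases where the widths can be computed.
\smallskip

Our main result (Theorem~\ref{main}) reduces the undetermined factor to a power of $n$:
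\begin{equation}\label{new}
n^{-C}\,\Gamma^{\,n^{1/N}}\le a_n(C_\phi)\le n^{C}\,\Gamma^{\,n^{1/N}}\quad(n\ge2),\qquad \Gamma=\Gamma_N\big[\overline{\phi(\Omega)}\big].
\end{equation}
Among symbols with relatively compact range, it applies to the non-degenerate ones which are holomorphic near $\overline\Omega$, and more generally to the H\"older ones with H\"older regular range. It holds on every bounded convex domain, for a class of spaces which contains $H^\infty$, the Bergman spaces and the Hardy spaces of all bounded symmetric domains. In this generality a power of $n$ is unavoidable, already on $H^2(\D^N)$ (Proposition~\ref{john}).

When $\phi$ has no boundary regularity, Theorems~\ref{mino} and~\ref{majo} give bounds valid for each $n$, of which \eqref{old} is the limiting form. No formula like \eqref{dim1} can hold for all such symbols: we construct one for which $\beta_N^-(C_\phi)<\beta_N^+(C_\phi)$ (Theorem~\ref{nolimit}). The analogue of \eqref{new} for Kolmogorov's problem is Corollary~\ref{widths}. Our domains are assumed to have a global H\"older plurisubharmonic defining function, which is more than is needed in \cite{BN,Fi} for the leading term.
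\smallskip

Like Finski, we pass to polynomials and use the relation between determinants and Monge-Amp\`ere energy found by Berman and Boucksom \cite{BB}. Like Bandtlow and Nivoche, we count singular numbers by a trace. The difficulty is that a determinant only controls a product of singular numbers, and the usual convexity argument for recovering the factors replaces the relative error by its square root. We avoid this loss by computing determinants on hyperplanes only, and then inverting an integral transform (Theorem~\ref{bergman}).

\section{Notations and background}

We write $\|f\|_E=\sup_E|f|$, and $E_\delta$ for the closed $\delta$-neighbourhood of $E$. The letters $C,c$ denote positive constants which may change from line to line. The integers $n$ and $k$ are at least $2$, so that constant factors can be absorbed in $n^C$ or $k^C$.

\subsection{Domains and polynomials}

\begin{definition}
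A bounded domain $\Omega\subseteq\C^N$ is \emph{admissible} if $\Omega=\{\rho<0\}$ for a locally H\"older continuous plurisubharmonic (psh) function $\rho\colon\C^N\to\R$ tending to $+\infty$ at infinity.
\end{definition}

Bounded convex domains are admissible (subtract $1$ from a gauge), hence so are bounded symmetric domains in their circled realization. Bounded connected polynomial polyhedra are other examples. \emph{From now on $\Omega$ is admissible}; in particular it is hyperconvex.

Let $\overline\Omega\subseteq B(0,R)$. For small $\eps>0$, we replace $\rho$ by the function equal to $\max(\eps\rho,\log(|z|/R))$ for $|z|\le2R$ and to $\log(|z|/R)$ elsewhere. So we assume that, for some $\alpha>0$:
\begin{equation}\label{rho}
\rho(z)=\log(|z|/R)\ \text{ if }|z|\ge2R,\qquad |\rho(z)-\rho(w)|\le C|z-w|^\alpha\ \text{ if }|z-w|\le1.
\end{equation}

Let $\Pol_k$ be the space of polynomials of degree $\le k$, and $\lambda$ the Lebesgue measure. For $P\in\Pol_k$ and a closed ball $B$ of centre $z_0$ and radius $\delta$, we have:
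\begin{gather}
|P(z)|\le\|P\|_B\max(1,|z-z_0|/\delta)^k,\label{bernstein}\\
\|P\|_B^2\le\binom{k+N+1}{N+1}\frac1{\lambda(B)}\int_B|P|^2\,d\lambda.\label{nikolskii}
\end{gather}
The first inequality is Bernstein's. The second is obtained by truncating the Bergman kernel of the ball at degree $k$.

\subsection{Function spaces and composition operators}

Let $d_\Omega(z)=\min(1,\dist(z,\partial\Omega))$.

\begin{definition}
A Banach space $X$ of holomorphic functions on $\Omega$ is \emph{moderate} if it contains $H^\infty(\Omega)$ and if, for some $A>0$ and all $f\in X$, $z\in\Omega$:
\begin{equation}\label{moderate}
\|f\|_X\le A\|f\|_\Omega,\qquad |f(z)|\le A\,d_\Omega(z)^{-A}\|f\|_X.
\end{equation}
\end{definition}

The space $H^\infty(\Omega)$ and the Bergman spaces $A^p(\Omega)$, $1\le p<\infty$, are moderate, as are the spaces $H^p$ of the ball and of the polydisk. So is $H^2(\Omega)$ when $\Omega$ is a bounded symmetric domain, the unit ball of a norm $\|\cdot\|$: by its explicit form (\cite{FK}), the Szeg\H{o} kernel is at most $(1-\|z\|^2)^{-N}$ on the diagonal.

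\emph{From now on $X$ and $Y$ are moderate}, and a \emph{symbol} is a holomorphic map $\phi\colon\Omega\to\Omega$ with $\overline{\phi(\Omega)}\subseteq\Omega$. By \eqref{moderate}, $C_\phi\colon X\to Y$ is bounded. The symbol is \emph{non-degenerate} if its Jacobian determinant $J_\phi$ does not vanish identically.

\subsection{$s$-numbers}

For $T\colon X\to Y$, we set $a_n(T)=\inf\{\|T-S\|\,;\ \operatorname{rank}S<n\}$. An operator of rank $<n$ is not injective on a subspace $F$ of dimension $n$; hence:
\begin{equation}\label{lower}
a_n(T)\ge\inf\{\|Tf\|_Y\,;\ f\in F,\ \|f\|_X=1\}.
\end{equation}
For a compact set $K\subseteq\Omega$, let $A_K\subseteq\mathcal C(K)$ be the restriction to $K$ of the unit ball of $H^\infty(\Omega)$. Its Kolmogorov widths are $d_n(A_K)=\inf_{\dim F<n}\sup_{f\in A_K}\dist(f,F)$. If $A_K$ contains the ball of radius $\eps$ of an $n$-dimensional subspace of $\mathcal C(K)$, then $d_n(A_K)\ge\eps$ (\cite[Chapter~II]{Pin}).

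\section{Pluripotential theory}

\subsection{Monge-Amp\`ere capacity}

We take $dd^c=\frac i\pi\partial\bar\partial$. For a Borel set $E\Subset\Omega$, let:
\begin{align*}
\tau(E)&=\sup\Big\{\int_E(dd^cu)^N\,;\ u\text{ psh on }\Omega,\ -1\le u\le0\Big\},\\
u_E&=\sup\{u\,;\ u\text{ psh on }\Omega,\ u\le0,\ u\le-1\text{ on }E\}.
\end{align*}
Thus $\tau$ is the quantity $\tau_N=(2\pi)^{-N}{\rm Cap}$ of \cite{LQR3}. We put:
\[
\gamma(E)=\big(N!/\tau(E)\big)^{1/N},\qquad\Gamma_N(E)=\e^{-\gamma(E)}.
\]

The following facts are in \cite{BT} and \cite[Chapter~4]{Kl}. The set function $\tau$ is monotone and subadditive, vanishes exactly on pluripolar sets, is inner regular, and is continuous along decreasing sequences of compact sets. One has $\tau(E)=\int_\Omega(dd^cu_E^*)^N$, where $u_E^*$ is the upper regularization of $u_E$; it tends to $0$ at $\partial\Omega$. If $K$ is compact, $(dd^cu_K^*)^N$ is carried by $K$. If moreover $u_K^*=-1$ on $K$, which is the case when $K$ is a union of closed balls, then $u_K$ is continuous.

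We need a weak form of the Alexander-Taylor inequality.

\begin{lemma}\label{AT}
Let $K_0\subseteq\Omega$ be compact. There is $C>0$ with the following property. If $K\subseteq K_0$ is compact, $s>0$, and $\|P\|_K\le\e^{-s}\|P\|_\Omega$ for some non-zero $P\in\Pol_k$, then $\tau(K)\le Ck/s$.
\end{lemma}

\begin{proof}
The psh function $w=k^{-1}\log(|P|/\|P\|_\Omega)$ is $\le0$ on $\Omega$, and its maximum on a fixed ball of $\Omega$ is $\ge-C$, by \eqref{bernstein}. Such functions form a bounded subset of $L^1_{\rm loc}(\Omega)$. The Chern-Levine-Nirenberg inequality (\cite[Chapter~III, \S3]{De}) then gives $\int_{K_0}|w|\,(dd^cu)^N\le C$ for all psh $u$ with $-1\le u\le0$. Finally, $|w|\ge s/k$ on $K$.
\end{proof}

\subsection{H\"older regular sets}

A non-empty compact set $K\subseteq\Omega$ is \emph{H\"older regular} if, for some $C,\vartheta>0$:
\[
u_K(z)\le-1+C\dist(z,K)^\vartheta,\qquad z\in\Omega.
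\]
Then $u_K$ is continuous and $\tau(K)>0$. Let $\delta=c\,n^{-1/\vartheta}$ with $c$ small. We have $u_K\le-1+1/n$ on $K_\delta$, so $(1-1/n)^{-1}u_K\le u_{K_\delta}$. The comparison principle and the definition of $u_K$ give, for $f\in H^\infty(\Omega)$:
\begin{equation}\label{thick}
\tau(K)\le\tau(K_\delta)\le(1-1/n)^{-N}\tau(K),\qquad
\|f\|_{K_\delta}\le\|f\|_K^{1-1/n}\|f\|_\Omega^{1/n}.
\end{equation}

Results of the following type are due to Paw\l ucki and Ple\'sniak \cite{PP} and to Pierzcha\l a \cite{Pi}. We prove the version that we use.

\begin{proposition}\label{analytic}
Assume that $\partial\Omega$ is Lipschitz, and let $\phi$ be a non-degenerate symbol, holomorphic near $\overline\Omega$. Then $K=\phi(\overline\Omega)$ is H\"older regular and $\tau(K)=\tau[\phi(\Omega)]$.
\end{proposition}

\begin{proof}
Let $u\le0$ be psh on $\Omega$, with $u\le-1$ on $\phi(\Omega)$. It suffices to prove that:
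\begin{equation}\label{hcp}
u(\phi(\zeta)+w)\le-1+C|w|^\vartheta
\end{equation}
for $\zeta\in\overline\Omega$ and small $w$, with constants independent of $u$. Indeed, this gives the H\"older regularity and, for $w=0$, the equality $u_{\phi(\Omega)}=u_K$. By compactness, we may assume that $\zeta$ is close to a given $\zeta_0\in\overline\Omega$.

Since $\partial\Omega$ is Lipschitz, there is a non-empty open set of unit vectors $y$ such that $B(\zeta+sy,cs)\subseteq\Omega$ for these $\zeta$ and $0<s\le s_0$. We choose $y$ so that $s\mapsto J_\phi(\zeta_0+sy)$ has a finite order $m\ge0$ at $0$. By the Weierstrass preparation theorem, after shrinking $s_0$ and the neighbourhood of $\zeta_0$, there are complex numbers $s_i(\zeta)$ such that:
\[
|J_\phi(\zeta+sy)|\ge c\prod_{i=1}^m|s-s_i(\zeta)|,\qquad|s|\le s_0.
\]
Let $0<r\le s_0$, and cut $[r/4,r/2]$ into $m+1$ equal intervals. One of them contains no $\operatorname{Re}s_i(\zeta)$ in its interior; let $I_r$ be its middle third. For $s\in I_r$ we have $|J_\phi(\zeta+sy)|\ge cr^m$, so $\|\phi'(\zeta+sy)^{-1}\|\le Cr^{-m}$. The second derivatives of $\phi$ are bounded, so the inverse function theorem, applied in a ball of radius $c'r^{m+1}$, shows that $\phi(\Omega)$ contains $B(\phi(\zeta+sy),c_1r^{2m+1})$.

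If $s_0$ and $w$ are small, $h(s)=\max\big(0,1+u(\phi(\zeta+sy)+w)\big)$ is subharmonic near $\{|s|\le s_0\}$, and $h\le1$. When $c_1r^{2m+1}>|w|$, it vanishes on $I_r$, which has length $r/(12m+12)$. The two-constants theorem then gives $\max_{|s|\le r/2}h\le\kappa\max_{|s|\le r}h$, with $\kappa=\kappa(m)<1$. Iterating over $r=2^{-j}s_0$, we get $h(0)\le C|w|^\vartheta$, which is \eqref{hcp}.
\end{proof}

\subsection{Energy and determinants}

Let $\omega$ be the Fubini-Study form of $\PP^m$, given by $dd^c\log|Z|$ in homogeneous coordinates; $\omega^m$ is a probability measure. A continuous function $w$ is \emph{$\omega$-psh} if $\omega_w:=\omega+dd^cw\ge0$. Convolution on the unitary group shows that it is then a uniform limit of smooth functions $w_j$ with $\omega_{w_j}>0$. Its \emph{energy} is:
\[
\En(w)=\frac1{m+1}\sum_{j=0}^m\int_{\PP^m}w\,\omega_w^j\wedge\omega^{m-j}.
\]
The functional $\En$ is non-decreasing and concave, with differential $\omega_w^m$, and $\En(w+c)=\En(w)+c$. If $(x,\zeta)\mapsto w_{\operatorname{Re}\zeta}(x)$ is $\omega$-psh in all the variables, then $s\mapsto\En(w_s)$ is convex (see \cite{BB,GZ}).

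For a homogeneous polynomial $Q$ of degree $k$ on $\C^{m+1}$, we denote by $[Q]$ the function $|Q(Z)|/|Z|^k$ on $\PP^m$. The determinant of a Hermitian form on the space of these polynomials is always taken in a basis which is orthonormal for $\int[Q]^2\omega^m$.

The next two inequalities are known. The first goes back to Zhang \cite{Zh} and Donaldson \cite{Do}. The second is due to Berman \cite{Be}, and depends on Berndtsson's positivity theorem \cite{Bo}.

\begin{proposition}\label{det}
Let $w$ be a continuous $\omega$-psh function on $\PP^m$, and $r=\binom{k+m}m$.

$1)$ If a positive definite Hermitian form $G$ satisfies $[Q]^2\le G(Q)\,\e^{2kw}$ on $\PP^m$ for all $Q$, then $\log\det G\ge-2kr\,\En(w)$.

$2)$ The form $G_w(Q)=\int[Q]^2\e^{-2(k+m+1)w}\,\omega^m$ satisfies $\log\det G_w\le-2(k+m+1)\,r\,\En(w)$.
\end{proposition}

\begin{proof}
Both statements are trivial for $m=0$.

1) Take a basis $(e_j)$, orthonormal for $\int[Q]^2\omega^m$ and orthogonal for $G$, and write $G(e_j)=\e^{-b_j}$. Let $w_s=\frac1{2k}\log\big(\frac1r\sum_j\e^{sb_j}[e_j]^2\big)$. Unitary invariance gives $\sum_j[e_j]^2=r$, so $w_0=0$. The hypothesis gives $w_1\le w$. By convexity:
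\[
\En(w)\ge\En(w_1)\ge\frac d{ds}\Big|_{s=0}\En(w_s)=\frac1{2kr}\sum_jb_j=-\frac{\log\det G}{2kr}\,\cdot
\]

2) For smooth $w$ with $\omega_w>0$, this is \cite[Corollary~2]{Be} for the line bundle $\mathcal O(k+m+1)$; the general case follows by uniform approximation. Let us recall the argument. On the weak geodesic $(w_s)_{0\le s\le1}$ from $0$ to $w$, one has $\En(w_s)=s\En(w)$, and $\mathcal L(s)=-\log\det G_{w_s}/(2(k+m+1)r)$ is convex by Berndtsson's theorem. Since $\En(w_s)\le\int w_s\,\omega^m$ and $\sum_j[e_j]^2=r$, one gets $\En(w)\le\int\dot w_0\,\omega^m=\mathcal L'(0^+)\le\mathcal L(1)$.
\end{proof}

\subsection{Bergman measures}

We identify $\Pol_k$ with the homogeneous polynomials of degree $k$ on $\C^{N+1}$. The following theorem is our main tool. The convergence of Bergman measures, without a rate, is due to Berman, Boucksom and Witt Nystr\"om \cite{BBW}. For rates in the related problem of Fekete points, see \cite{DMN} and, on Riemann surfaces, \cite{Wu}.

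\begin{theorem}\label{bergman}
Let $v$ be a continuous $\omega$-psh function on $\PP^N$ with $|v|\le b$, let $\nu$ be a finite positive measure on $\PP^N$, and let $\Lambda\ge k\ge2$. Assume that, for all $P\in\Pol_k$:
\begin{equation}\label{BM}
\Lambda^{-2}\sup_{\PP^N}\big([P]^2\e^{-2kv}\big)\le G(P):=\int[P]^2\,d\nu\le\Lambda^2\int[P]^2\e^{-2kv}\,\omega^N.
\end{equation}
Let $(P_j)$ be a $G$-orthonormal basis of $\Pol_k$, and $\mu=\sum_j[P_j]^2\,\nu$. Then, for every $\chi\in\mathcal C^\infty(\PP^N)$:
\[
\bigg|\int\chi\,d\mu-\frac{k^N}{N!}\int\chi\,\omega_v^N\bigg|\le C\,k^{N-1}\log\Lambda,
\]
where $C$ depends only on $N$, $b$ and $\chi$.
\end{theorem}

Let $\sigma$ be the invariant probability measure on the unit sphere $\mathbb S$ of $\C^{N+1}$. For $\xi\in\mathbb S$, let $s_\xi(Z)=\langle Z,\xi\rangle$, and let $\Sigma_\xi\simeq\PP^{N-1}$ be the hyperplane $\{s_\xi=0\}$. We use the next lemma, which is proved after the theorem.

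\begin{lemma}\label{radon}
For $\chi\in\mathcal C^\infty(\PP^N)$, there is a continuous function $h$ on $\mathbb S$, with $\int h\,d\sigma=0$, such that $\chi-\int_{\mathbb S}h(\xi)\log[s_\xi]^2\,d\sigma(\xi)$ is constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{bergman}]
Let $M=\binom{k+N}N$ and $r=\binom{k+N-1}{N-1}$, so that $NM=(k+N)r$. The measure $\mu$ has mass $M$ and does not depend on the basis.

To a positive definite form $H$ on $\Pol_k$ we attach two forms. The first is $H^\xi(Q)=H(s_\xi Q)$, on $\Pol_{k-1}$. The second is the quotient form $H_\xi(Q)=\min\{H(P)\,;\ P|_{\xi^\perp}=Q\}$, on the $r$-dimensional space of homogeneous polynomials of degree $k$ on $\xi^\perp$. The Schur complement formula gives:
\begin{equation}\label{schur}
\log\det H=\log\det H^\xi+\log\det H_\xi+c_k,
\end{equation}
where $c_k$ is independent of $H$ and, by unitary invariance, of $\xi$. (This splitting is familiar from the arithmetic Hilbert-Samuel theorem, see \cite{AB}.) We set $q(\xi)=\log\det G_\xi$ and $\En_\xi=\En(v|_{\Sigma_\xi})$; note that $|\En_\xi|\le b$.
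\smallskip

\emph{Step 1. For every $\xi$:}
\begin{equation}\label{step1}
|q(\xi)+2NM\,\En_\xi|\le Cr\log\Lambda.
\end{equation}
By \eqref{BM}, $[Q]^2\le\Lambda^2G_\xi(Q)\e^{2kv}$ on $\Sigma_\xi$. So Proposition~\ref{det}, 1) gives $q(\xi)\ge-2kr\En_\xi-2r\log\Lambda$.

For the other direction we use the Ohsawa-Takegoshi theorem \cite{OT}: if $\Theta$ is psh on a bounded pseudoconvex domain, a holomorphic function on a hyperplane section extends holomorphically to the domain, its $L^2(\e^{-\Theta})$ norm being multiplied by at most a constant independent of $\Theta$ and of the hyperplane. We apply it to $Q$ in the unit ball of $\C^{N+1}$, with $\Theta=2k(\log|Z|+v)$. As $\Theta$ is invariant under $Z\mapsto\e^{i\theta}Z$, the homogeneous part $P$ of degree $k$ of the extension is again an extension, of no larger norm. Now $|P|^2\e^{-\Theta}=[P]^2\e^{-2kv}$, so:
\[
\int_{\PP^N}[P]^2\e^{-2kv}\,\omega^N\le C_N\int_{\Sigma_\xi}[Q]^2\e^{-2kv}\,\omega^{N-1}.
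\]
By \eqref{BM} and $|v|\le b$, we get $G_\xi(Q)\le C\Lambda^2\int_{\Sigma_\xi}[Q]^2\e^{-2(k+N)v}\omega^{N-1}$. Proposition~\ref{det}, 2) gives $q(\xi)\le-2(k+N)r\En_\xi+r\log(C\Lambda^2)$, and \eqref{step1} follows.
\smallskip

\emph{Step 2. There is a constant $c(v)$ such that, for almost every $\xi$:}
\begin{equation}\label{step2}
\int\log[s_\xi]^2\,\omega_v^N=2N\,\En_\xi+c(v).
\end{equation}
Write $\omega_v^N-\omega^N=dd^cv\wedge T$ with $T=\sum_{j=0}^{N-1}\omega_v^j\wedge\omega^{N-1-j}$. If $v$ is smooth, the Poincar\'e-Lelong formula gives:
\[
\int\log[s_\xi]\,(\omega_v^N-\omega^N)=\int_{\Sigma_\xi}v\,T-\int_{\PP^N}v\,\omega\wedge T.
\]
The first term on the right is $N\En_\xi$. The second one, like $\int\log[s_\xi]\,\omega^N$, does not depend on $\xi$. For continuous $v$, we approximate $v$ uniformly and test \eqref{step2} against a continuous function $h(\xi)$. We can pass to the limit, because $\int h(\xi)\log[s_\xi]^2d\sigma(\xi)$ is continuous on $\PP^N$ and the mixed Monge-Amp\`ere measures converge weakly.
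\smallskip

\emph{Step 3. Let $U_\eps(\xi)=\int\log([s_\xi]^2+\eps)\,d\mu$. For $\eps>0$, every $\xi$, and almost every $\eta$:}
\begin{equation}\label{step3}
U_0(\eta)+q(\eta)\le U_\eps(\xi)+q(\xi)+r\log(1/\eps).
\end{equation}
By Fubini's theorem, $U_0\in L^1(\sigma)$, and $\nu(\Sigma_\eta)=0$ for almost every $\eta$. For such $\eta$, the form:
\[
H(P)=\int[P]^2\,W\,d\nu,\qquad W=\frac{[s_\eta]^2}{[s_\xi]^2+\eps},
\]
is positive definite. Since $[s_\xi]^2W\le[s_\eta]^2$, we have $H^\xi\le G^\eta$. Since $W\le1/\eps$, we have $H_\xi\le G_\xi/\eps$. We apply \eqref{schur} to $(H,\xi)$ and to $(G,\eta)$, and subtract:
\[
\log\det H-\log\det G\le q(\xi)-q(\eta)+r\log(1/\eps).
\]
On the other hand, we may take the basis $(P_j)$ orthogonal for $H$. Jensen's inequality for the probability measures $[P_j]^2\nu$ then gives:
\[
\log\det H-\log\det G=\sum_j\log\int W[P_j]^2\,d\nu\ge\int\log W\,d\mu=U_0(\eta)-U_\eps(\xi).
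\]
This proves \eqref{step3}.
\smallskip

\emph{Step 4.} Let $\mu'=\mu-M\omega_v^N$, which has total mass $0$, and $D(\xi)=\int\log[s_\xi]^2\,d\mu'$. By \eqref{step1} and \eqref{step2}, $D=U_0+q-Mc(v)+O(r\log\Lambda)$ almost everywhere. With $\eps=k^{-2}$, \eqref{step3} therefore gives, for almost all $\xi$ and $\eta$:
\[
D(\eta)\le D(\xi)+U_\eps(\xi)-U_0(\xi)+Cr\log\Lambda.
\]
We integrate in $\xi$. Since $\log(1+x^2)\le2x$ for $x\ge0$, and $\int[s_\xi]^{-1}d\sigma(\xi)$ is a finite constant, we have $\int(U_\eps-U_0)\,d\sigma\le CM/k\le Cr$. Thus $D-\overline D\le Cr\log\Lambda$ almost everywhere, where $\overline D=\int D\,d\sigma$. As $D-\overline D$ has mean $0$, it follows that $\|D-\overline D\|_{L^1(\sigma)}\le Cr\log\Lambda$. With $h$ as in Lemma~\ref{radon}:
\[
\bigg|\int\chi\,d\mu'\bigg|=\bigg|\int(D-\overline D)\,h\,d\sigma\bigg|\le C\|h\|_\infty\,r\log\Lambda.
\]
Since $r=O(k^{N-1})$ and $M=k^N/N!+O(k^{N-1})$, the theorem is proved.
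\end{proof}

\begin{proof}[Proof of Lemma~\ref{radon}]
We view functions on $\PP^N$ as functions on $\mathbb S$. The space $L^2(\PP^N)$ is the orthogonal sum of the eigenspaces $H(p,p)$, $p\ge0$, of the Laplacian, and these are inequivalent irreducible representations of the unitary group (\cite[Chapter~12]{Ru}). So the operator $h\mapsto\int h(\xi)\log[s_\xi]^2d\sigma(\xi)$ acts on $H(p,p)$ as a scalar $\kappa_p$.

The variable $x=[s_\xi]^2$ has law $N(1-x)^{N-1}dx$ on $[0,1]$. The zonal function of $H(p,p)$ is $R_p(x)$, where $R_p$ is the orthogonal polynomial of degree $p$ for this law, with $R_p(1)=1$. By Rodrigues' formula:
\[
(1-x)^{N-1}R_p(x)=(-1)^p\frac{(N-1)!}{(N+p-1)!}\,\frac{d^p}{dx^p}\big[x^p(1-x)^{p+N-1}\big].
\]
For $p\ge1$ we integrate by parts $p$ times. The boundary terms vanish, and:
\[
\kappa_p=N\int_0^1R_p(x)(1-x)^{N-1}\log x\,dx=(-1)^{p-1}\frac{N!\,(p-1)!}{(p+N)!}\,\cdot
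\]
Hence $1/|\kappa_p|=O(p^{N+1})$. As $\chi$ is smooth, the sup-norms of its components $\chi_p\in H(p,p)$ decrease faster than any power of $p$. We take $h=\sum_{p\ge1}\chi_p/\kappa_p$.
\end{proof}

\subsection{Zakharyuta's formula with a remainder}

\begin{theorem}\label{condenser}
Let $a,\tau_0>0$. There is a constant $C=C(\Omega,\rho,X,a,\tau_0)$ with the following property. Let $K\subseteq\{\rho\le-a\}$ be a compact set with $\tau(K)\ge\tau_0$, which is a union of closed balls of radius $\delta\in(0,1]$. Then, for every $n\ge2$:

$1)$ there is an $n$-dimensional space $F$ of polynomials such that:
\[
\|P\|_K\ge(\delta/n)^C\,\Gamma_N(K)^{n^{1/N}}\|P\|_\Omega,\qquad P\in F;
\]

$2)$ there is an operator $S\colon X\to H^\infty(\Omega)$ of rank $<n$ such that:
\[
\|f-Sf\|_K\le(n/\delta)^C\,\Gamma_N(K)^{n^{1/N}}\|f\|_X,\qquad f\in X.
\]
\end{theorem}

\begin{corollary}\label{widths}
If $K\subseteq\Omega$ is H\"older regular, then $1)$ and $2)$ hold with $n^{-C}$ and $n^C$ in place of $(\delta/n)^C$ and $(n/\delta)^C$, where $C$ now depends on $K$. In particular:
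\[
-\log d_n(A_K)=\bigg(\frac{N!}{\tau(K)}\bigg)^{1/N}n^{1/N}+O(\log n).
\]
\end{corollary}

\begin{proof}
We apply the theorem to $K_\delta$, with $\delta=c\,n^{-1/\vartheta}$ as in \eqref{thick}. The first part of \eqref{thick} shows that $|\gamma(K_\delta)-\gamma(K)|\,n^{1/N}$ is bounded, and 2) follows. The second part gives, for non-zero $P\in F$:
\[
\frac{\|P\|_K}{\|P\|_\Omega}\ge\bigg(\frac{\|P\|_{K_\delta}}{\|P\|_\Omega}\bigg)^{n/(n-1)}\ge n^{-C}\,\Gamma_N(K)^{n^{1/N}},
\]
which is 1). For the widths, take $X=H^\infty(\Omega)$.
\end{proof}

To prove Theorem~\ref{condenser}, we consider two Hilbert norms on $\Pol_k$. With $\rho^+=\max(\rho,0)$, they are:
\[
\|P\|_0^2=\int_{\{\rho>-a/2\}}|P|^2\e^{-2k\rho^+}\omega^N,\qquad\|P\|_1^2=\int_K|P|^2\,\omega^N.
\]
On $\C^N$, the measure $\omega^N$ is a constant multiple of $(1+|z|^2)^{-N-1}\lambda$. We postpone the proof of the following version of the Bernstein-Walsh theorem.

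\begin{lemma}\label{approx}
For $k>4/a$, there is a linear map $S_k\colon X\to\Pol_k$ such that:
\[
\|S_kf\|_0\le k^C\|f\|_X,\qquad\|f-S_kf\|_{\{\rho\le-a\}}\le k^C\e^{-ak/2}\|f\|_X.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{condenser}]
No constant below depends on $K$, $\delta$, $k$ or $n$. We write $L=\log(k/\delta)$.
\smallskip

\emph{Step 1. Comparison of norms.} For $P\in\Pol_k$:
\begin{equation}\label{norms}
|P|\le k^C\e^{k\rho^+}\|P\|_0\ \text{ on }\C^N,\qquad\|P\|_1\le\|P\|_K\le(k/\delta)^C\|P\|_1.
\end{equation}
The second assertion follows from \eqref{nikolskii}. For the first, let $z\notin\Omega$ with $|z|\le2R$. By \eqref{rho}, we have $|\rho-\rho(z)|\le\min(1/k,a/4)$ on $B(z,ck^{-1/\alpha})$, and we use the mean value inequality on this ball. The estimate extends to $\Omega$ by the maximum principle, and to $|z|\ge2R$ by \eqref{bernstein}.

Let $(e_j)_{1\le j\le M}$ be a basis of $\Pol_k$, orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_1$. Write $\|e_j\|_1=\e^{-\ell_j}$, with $\ell_1\le\dots\le\ell_M$. By \eqref{bernstein} and Lemma~\ref{AT}, we have $\|P\|_0\le\e^{Ck}\|P\|_\Omega\le\e^{C'k}\|P\|_K$. Together with \eqref{norms}, this gives:
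\begin{equation}\label{apriori}
-C\log k\le\ell_j\le C(k+L).
\end{equation}

\emph{Step 2. A trace formula.} We claim that, for $0<t\le ak$:
\begin{equation}\label{trace}
\bigg|\Phi(t)-\frac{\tau(K)}{N!}\,t^N\bigg|\le Ck^{N-1}L,\qquad\text{where }\ \Phi(t)=\sum_{j=1}^M\frac1{1+\e^{2(\ell_j-t)}}\,\cdot
\end{equation}
Let $V=(t/k)\,u_K$ on $\Omega$ and $V=\rho$ outside $\Omega$ (a similar function appears in \cite{Fi}). Since $\rho/a\le u_K$, we have $\rho\le(t/k)u_K\le0$ on $\Omega$. Hence $V$ is continuous and psh on $\C^N$, and $\rho\le V\le\rho^+$. By \eqref{rho}, $v=V-\frac12\log(1+|z|^2)$ extends to a continuous $\omega$-psh function on $\PP^N$, with a bound depending only on $\rho$. Let:
\[
\nu=(1+|z|^2)^k\big(\e^{-2k\rho^+}{\bf 1}_{\{\rho>-a/2\}}+\e^{2t}{\bf 1}_K\big)\,\omega^N,
\]
so that $G(P)=\|P\|_0^2+\e^{2t}\|P\|_1^2$.

Let us check \eqref{BM} with $\Lambda=(k/\delta)^C$. Since $V\le\rho^+$, and $kV=-t$ on $K$, we have $\nu\le\e^{-2kv}\omega^N$; this gives the right inequality. If $G(P)=1$, then \eqref{norms} shows that $|P|\le\Lambda\e^{k\rho^+}$ on $\C^N$ and $|P|\le\Lambda\e^{-t}$ on $K$. Hence $t^{-1}\log(|P|/\Lambda)\le u_K$ on $\Omega$, and $|P|\le\Lambda\e^{kV}$ everywhere; this is the left inequality.

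We fix a smooth function $\chi$, equal to $1$ on $\{\rho\le-a\}$ and supported in $\{\rho<-a/2\}$. The basis $(e_j)$ is $G$-orthogonal, so $\int\chi\,d\mu=\mu(K)=\Phi(t)$. Moreover $k^N\int\chi\,\omega_v^N=t^N\int\chi\,(dd^cu_K)^N=t^N\tau(K)$. Thus \eqref{trace} follows from Theorem~\ref{bergman}.
\smallskip

\emph{Step 3. The $n$-th singular number.} Let $t_n=\gamma(K)n^{1/N}$, so that $\tau(K)t_n^N/N!=n$. The number $\gamma(K)$ lies between two positive constants, because $\tau_0\le\tau(K)\le\tau(\{\rho\le-a\})$. We choose $k=\lceil Bn^{1/N}\rceil$, with a constant $B\ge2$ so large that $k>4/a$, $ak\ge2t_n$ and $M\ge n$. Then $t_n$ is comparable to $k$, and $L\le C\log(n/\delta)$. We claim that:
\begin{equation}\label{elln}
|\ell_n-t_n|\le CL.
\end{equation}
Let $h=C_1\log k$, with $C_1$ so large that $\e^{2h}\ge M$ and, by \eqref{apriori}, $\ell_n+h>0$. The function $\Phi$ is increasing, and its definition gives:
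\[
\Phi(\ell_n-h)\le n-1+M\e^{-2h}\le n,\qquad\Phi(\ell_n+h)\ge n(1-\e^{-2h})\ge n-1.
\]
We also note that $|t^N-t_n^N|\ge t_n^{N-1}|t-t_n|$ for $t>0$.

If $t:=\ell_n+h<t_n$, then \eqref{trace} gives $t_n^N-t^N\le Ck^{N-1}L$, so $t_n-t\le CL$. Hence $\ell_n\ge t_n-CL$ in all cases.

If $\ell_n-h>t_n$, let $t=\min(\ell_n-h,2t_n)$. Then $\Phi(t)\le n$, and \eqref{trace} gives $t-t_n\le CL$. So either $\ell_n\le t_n+h+CL$, or $t_n\le CL$. In the latter case $k\le CL$, and $\ell_n\le CL$ by \eqref{apriori}. This proves \eqref{elln}.
\smallskip

\emph{Step 4.} Let $F$ be the span of $e_1,\dots,e_n$. For $P\in F$, \eqref{norms} gives:
\[
\|P\|_K\ge\|P\|_1\ge\e^{-\ell_n}\|P\|_0\ge k^{-C}\e^{-\ell_n}\|P\|_\Omega.
\]
Next, let $\Pi$ be the orthogonal projection onto the span of $e_1,\dots,e_{n-1}$, and $S=\Pi S_k$. By \eqref{norms} and Lemma~\ref{approx}:
\[
\|f-Sf\|_K\le\|f-S_kf\|_K+(k/\delta)^C\e^{-\ell_n}\|S_kf\|_0\le(k/\delta)^{C}\big(\e^{-t_n}+\e^{-\ell_n}\big)\|f\|_X.
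\]
Both assertions now follow from \eqref{elln}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{approx}]
We use the classical $\bar\partial$ method. Let $\|f\|_X\le1$. By \eqref{rho}, there is a smooth function $0\le\psi\le1$, equal to $1$ on $\{\rho\le-2/k\}$ and supported in $\{\rho<-1/k\}$, with $|\nabla\psi|\le k^C$. On its support $d_\Omega\ge ck^{-1/\alpha}$, so $|f|\le k^C$ there. By H\"ormander's theorem (\cite[Theorem~4.4.2]{Ho}), the equation $\bar\partial g=f\bar\partial\psi$ has a solution on $\C^N$ with:
\[
\int|g|^2\e^{-2k\rho}(1+|z|^2)^{-2}\,d\lambda\le\int|f\bar\partial\psi|^2\e^{-2k\rho}\,d\lambda\le k^C.
\]
We take the solution of least norm, which is linear in $f$, and set $S_kf=\psi f-g$. This function is entire, and $\int_{|z|>2R}|S_kf|^2|z|^{-2k-4}d\lambda<\infty$. So it is a polynomial of degree $<k+2-N$, and belongs to $\Pol_k$. The same estimate gives $\|S_kf\|_0\le k^C$, since $\rho^+\ge\rho$ and $N+1\ge2$. Finally, on $\{\rho<-a/2\}$ the function $g=f-S_kf$ is holomorphic, with $L^2$ norm at most $k^C\e^{-ak/2}$. The mean value inequality ends the proof.
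\end{proof}

\section{The spectral radius type formula}

Unless other spaces are specified, $a_n(C_\phi)$ refers to $C_\phi\colon X\to Y$.

\subsection{Minoration}

Let $K^-_\delta$ be the union of the closed balls of radius $\delta$ contained in $\phi(\{z\in\Omega\,;\ d_\Omega(z)\ge\delta\})$. It is a compact subset of $\phi(\Omega)$.

\begin{theorem}\label{mino}
For every non-degenerate symbol $\phi$, there are $C,\delta_0>0$ such that:
\[
a_n(C_\phi)\ge(\delta/n)^C\,\Gamma_N(K_\delta^-)^{n^{1/N}},\qquad n\ge2,\quad0<\delta\le\delta_0.
\]
Moreover, $\Gamma_N(K_\delta^-)\to\Gamma_N[\phi(\Omega)]$ as $\delta\to0$.
\end{theorem}

\begin{proof}
The set $O=\phi(\{J_\phi\ne0\})$ is the increasing union, as $\delta\downarrow0$, of the open sets $\phi(\{J_\phi\ne0,\ d_\Omega>\delta\})$. So each compact subset of $O$ lies in $K_\delta^-$ for small $\delta$. The set $\phi(\Omega)\setminus O$ is contained in the image of an analytic set of dimension $<N$, hence is pluripolar. Therefore $\tau(K_\delta^-)\to\tau(O)=\tau[\phi(\Omega)]>0$.

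In particular, Theorem~\ref{condenser} applies to $K_\delta^-$ for small $\delta$, with fixed $a$ and $\tau_0$. For $P$ in the space $F$ which it provides, \eqref{moderate} gives $\|P\|_X\le A\|P\|_\Omega$ and:
\[
\|P\|_{K_\delta^-}\le\sup_{d_\Omega\ge\delta}|P\circ\phi|\le A\delta^{-A}\|C_\phi P\|_Y.
\]
We conclude by \eqref{lower}.
\end{proof}

\subsection{Majorization}

Let $K_\delta^+$ be the closed $\delta$-neighbourhood of $\overline{\phi(\Omega)}$.

\begin{theorem}\label{majo}
For every non-degenerate symbol $\phi$, there are $C,\delta_0>0$ such that:
\[
a_n(C_\phi)\le(n/\delta)^C\,\Gamma_N(K_\delta^+)^{n^{1/N}},\qquad n\ge2,\quad0<\delta\le\delta_0.
\]
For a degenerate symbol, the same holds with $C$ depending on $\delta$.
\end{theorem}

Letting $n\to\infty$ and then $\delta\to0$ in the two theorems, we obtain:

\begin{corollary}\label{limit}
The inequalities \eqref{old} hold for all admissible domains, all moderate spaces and all non-degenerate symbols. The last of them also holds for degenerate symbols.
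\end{corollary}

\begin{proof}[Proof of Theorem~\ref{majo}]
We apply Theorem~\ref{condenser}, 2) to $K=K_\delta^+$, with $\tau_0=\tau[\phi(\Omega)]$ if $\phi$ is non-degenerate, and $\tau_0=\tau(K_\delta^+)$ otherwise. The operator $f\mapsto(Sf)\circ\phi$ has rank $<n$ and, since $\phi(\Omega)\subseteq K$:
\begin{equation}\label{transfer}
\|C_\phi f-(Sf)\circ\phi\|_Y\le A\|f-Sf\|_K.
\end{equation}
The result follows.
\end{proof}

\subsection{Equality}

\begin{theorem}\label{main}
Let $\Omega$ be an admissible domain with Lipschitz boundary, for instance a bounded convex domain, and let $X$ and $Y$ be moderate. Let $\phi$ be a symbol which is H\"older continuous on $\overline\Omega$ and such that $K=\phi(\overline\Omega)$ is H\"older regular. Then there is $C>0$ such that:
\[
n^{-C}\,\Gamma_N(K)^{n^{1/N}}\le a_n(C_\phi\colon X\to Y)\le n^C\,\Gamma_N(K)^{n^{1/N}},\qquad n\ge2.
\]
This applies to every non-degenerate symbol which is holomorphic near $\overline\Omega$, and in that case $\Gamma_N(K)=\Gamma_N[\phi(\Omega)]$.
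\end{theorem}

\begin{proof}
The last assertion is Proposition~\ref{analytic}. The upper bound follows from Corollary~\ref{widths} and \eqref{transfer}.

For the lower bound, let $F$ be the space given by Corollary~\ref{widths}, and let $P\in F$ with $\|P\|_K=1$. Then:
\begin{equation}\label{size}
\|P\|_\Omega\le n^C\,\Gamma_N(K)^{-n^{1/N}}\le\e^{C'n}.
\end{equation}
By \eqref{thick}, $\|P\|_{K_\delta}\le C$ for $\delta=c\,n^{-1/\vartheta}$. The Schwarz lemma then gives $|P(w)-P(w')|\le C|w-w'|/\delta$ for $w\in K$ and $|w-w'|\le\delta$.

Take $\zeta\in\overline\Omega$ with $|P(\phi(\zeta))|=1$. Since $\partial\Omega$ is Lipschitz, for every small $s>0$ there is $z\in\Omega$ with $|z-\zeta|\le s$ and $d_\Omega(z)\ge cs$. Since $\phi$ is H\"older, the choice $s=n^{-C_1}$, with $C_1$ a large constant, ensures that $|P(\phi(z))|\ge1/2$. By \eqref{moderate}, $\|C_\phi P\|_Y\ge n^{-C}$ and $\|P\|_X\le A\|P\|_\Omega$. Now \eqref{size} and \eqref{lower} give the result.
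\end{proof}

\subsection{Sharpness of the formula}

The powers of $n$ are needed on both sides in Theorem~\ref{main}. Take $\phi(z)=\varrho z$ on the ball, with $0<\varrho<1$; then $\Gamma:=\Gamma_N(K)=\varrho^{(N!)^{1/N}}$. From $H^2(\B_N)$ to $A^2(\B_N)$, the monomials of degree $p$ give the singular number $\varrho^p(N/(N+p))^{1/2}$, and the index $n$ corresponds to $p=(N!\,n)^{1/N}+O(1)$. Hence $a_n(C_\phi)\asymp n^{-1/(2N)}\Gamma^{n^{1/N}}$. Exchanging the two spaces gives $a_n(C_\phi)\asymp n^{1/(2N)}\Gamma^{n^{1/N}}$.

A power of $n$ can also occur when $X=Y=H^2$.

\begin{proposition}\label{john}
There is a symbol $\phi$ on $\D^N$ which satisfies the hypotheses of Theorem~\ref{main} and such that, on $H^2(\D^N)$, we have $a_n(C_\phi)\le Cn^{-c}\,\Gamma_N(K)^{n^{1/N}}$ with $c>0$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the starlike domain obtained by removing from $\D$ the slits:
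\[
\{s\,\e^{2\pi ij/2^m}\,;\ 1-2^{-m}\le s<1\},\qquad m\ge1,\quad0\le j<2^m.
\]
They cut the annulus $1-2^{-m}\le|z|<1-2^{-m-1}$ into $2^m$ cells with sides comparable to $2^{-m}$, each of which opens through its inner side into a cell of the preceding generation. So $\Delta$ is a John domain, and a Riemann map $\psi\colon\D\to\Delta$ with $\psi(0)=0$ is H\"older continuous (\cite[Section~5.2]{Po}).

A Brownian path starting on $|z|=1-2^{-m}$ meets a slit before reaching $|z|=1-2^{-m-1}$ with a probability bounded below. So the set $\{|\psi|>1-2^{-m}\}\subseteq\T$ has measure at most $\kappa^{m-1}$, for some $\kappa<1$. Taking $2^m\asymp\sqrt j$, we get $\|\psi^j\|_{H^2}\le C(j+1)^{-c}$. Hence, for $0<\varrho<1$, we have on $H^2(\D)$:
\[
a_{j+1}(C_{\varrho\psi})\le\Big(\sum_{i\ge j}\varrho^{2i}\|\psi^i\|_{H^2}^2\Big)^{1/2}\le C\varrho^j(j+1)^{-c}.
\]
Let $\phi(z)=(\varrho\psi(z_1),\dots,\varrho\psi(z_N))$. Then $K=\varrho\overline\D^N$ is H\"older regular and $\Gamma_N(K)=\varrho^{(N!)^{1/N}}$. The singular numbers of $C_\phi$ are the products $\prod_ia_{j_i+1}(C_{\varrho\psi})$, which are at most $C\varrho^p(p+1)^{-c}$, with $p=j_1+\dots+j_N$. We count the indices as above.
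\end{proof}

Finally, some regularity is needed even for the existence of the limit.

\begin{theorem}\label{nolimit}
Let $N\ge2$ and $0<\eps<7^{-N}$. There is a non-degenerate holomorphic map $\phi\colon\D^N\to\frac12\overline\D^N$ such that, on $H^2(\D^N)$:
\[
\Gamma_N[\phi(\D^N)]\le\beta_N^-(C_\phi)\le\eps<7^{-N}\le\beta_N^+(C_\phi)\le\Gamma_N\big[\overline{\phi(\D^N)}\big].
\]
\end{theorem}

Let $g=(g_1,\dots,g_N)$ and $h$ be rational functions of one variable, without poles in $\overline\D$, with $g(1)=0$. We say that the map $\phi(z)=g(z_1)+h(z_1)z$ is \emph{thin} if the compact set:
\[
K(g,h)=\{g(\zeta)+h(\zeta)w\,;\ \zeta\in\overline\D,\ w\in\overline\D^N\}
\]
is contained in $\frac12\D^N$ and $\Gamma_N[K(g,h)]<\eps$. For example, $z\mapsto\varrho z$ is thin for small $\varrho>0$.

\begin{lemma}\label{perturb}
If $\phi$ is thin, there are thin maps $\phi_k$, defined for large $k$, such that $\phi_k\to\phi$ in $L^2(\T^N)$ and $a_{k^N}(C_{\phi_k})>7^{-Nk}$.
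\end{lemma}

\begin{proof}[Proof of Theorem~\ref{nolimit}]
Let $\mathcal M$ be the closure of the set of thin maps in $H^2(\D^N)^N$. It is a complete metric space of maps with values in $\frac12\overline\D^N$. The unit ball of $H^2(\D^N)$ is uniformly Lipschitz on that set, so $\|C_\phi-C_\psi\|\le C\|\phi-\psi\|_{L^2(\T^N)}$ on $\mathcal M$. Hence the sets:
\[
\bigcup_{k\ge j}\{\phi\,;\ a_{k^N}(C_\phi)>7^{-Nk}\}\qquad\text{and}\qquad\bigcup_{k\ge j}\{\phi\,;\ a_{k^N}(C_\phi)<\eps^k\}
\]
are open in $\mathcal M$, for every $j$. The first is dense by Lemma~\ref{perturb}. The second contains all thin maps, by Corollary~\ref{limit}. By Baire's theorem, the intersection of all these sets meets the non-empty open set $\{J_\phi(0)\ne0\}$. This gives $\phi$, and the two outer inequalities come from Corollary~\ref{limit}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{perturb}]
The constants may depend on $g$ and $h$, but not on $k$. Let $p=1-k^{-7N}$ and:
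\begin{gather*}
\Psi(x)=\tfrac15\big(x^2-1,\ x^{2k}-1,\ \dots,\ x^{2k^{N-1}}-1\big),\\
H(x)=\Big(\frac{1+x}2\Big)^{8k^{6N}},\qquad x(\zeta)=\frac{p-\zeta}{1-p\zeta}\,\cdot
\end{gather*}
We set $\tilde g=g+\Psi\circ x$, $\tilde h=h\cdot(H\circ x)$ and $\phi_k(z)=\tilde g(z_1)+\tilde h(z_1)z$. Since $x(1)=-1$, we have $\tilde g(1)=0$. For $\zeta,x\in\overline\D$, with $|\cdot|_\infty$ the maximum norm of $\C^N$:
\begin{gather*}
|x(\zeta)-1|\le\frac{4k^{-7N}}{|1-\zeta|},\qquad
\Big|\frac{1+x}2\Big|^2\le1-\frac{|x-1|^2}4,\\
|\Psi(x)|_\infty\le\min\big(2/5,\ k^{N-1}|x-1|\big).
\end{gather*}
For fixed $\zeta\ne1$, it follows that $\Psi(x(\zeta))\to0$ and $H(x(\zeta))\to1$. So $\phi_k\to\phi$ in $L^2(\T^N)$, by dominated convergence.

Let $E=\{\zeta\in\overline\D\,;\ |x(\zeta)-1|\ge k^{-2N}\}$. On $E$ we have $|1-\zeta|\le4k^{-5N}$; hence:
\begin{equation}\label{spike}
|g(\zeta)|_\infty\le Ck^{-5N},\qquad|\tilde h(\zeta)|\le C\e^{-k^{2N}},\qquad\zeta\in E.
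\end{equation}

\emph{The map $\phi_k$ is thin for large $k$.} The points of $K(\tilde g,\tilde h)$ coming from $\zeta\notin E$ lie in the closed $k^{-N}$-neighbourhood $K'$ of $K(g,h)$, and $\tau(K')\to\tau[K(g,h)]$. Those coming from $\zeta\in E$ form a compact set $K''\subseteq(\frac25+o(1))\overline\D^N$. The first two components of $\tilde g$ are quotients of polynomials of degree at most $D=O(k)$, with a common denominator. By counting dimensions, some non-zero polynomial $R_k(w_1,w_2)$ of degree $\le2D$ vanishes on $\tilde g(\overline\D)$. By \eqref{spike} and Cauchy's inequalities, $\|R_k\|_{K''}\le C\e^{-k^{2N}}\|R_k\|_{\D^N}$. Lemma~\ref{AT} gives $\tau(K'')\to0$, and we conclude by the subadditivity of $\tau$.
\smallskip

\emph{The lower bound.} Let $Q$ be a polynomial of degree $<k$ in each variable, with $\|Q\|_{L^2(\T^N)}=1$, and let $P(w)=Q(1+5w_1,\dots,1+5w_N)$. The sum of the moduli of the coefficients of $Q$ is at most $k^{N/2}$, so $\|P\|_{H^2}\le k^{N/2}6^{Nk}$.

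The polynomial $P(\Psi(x))=Q(x^2,x^{2k},\dots,x^{2k^{N-1}})$ has the same coefficients as $Q$. So it has norm $1$ in $L^2(\T)$ and is bounded by $k^{N/2}$ on $\T$. Its $L^2$ norm on $\{x\in\T\,;\ |x-1|\ge k^{-2N}\}$ is therefore $1-o(1)$. On $(1+1/k)\overline\D^N$ we have $|\nabla Q|\le Ck^{N/2+1}$. By \eqref{spike}, for $z\in\T^N$ with $z_1\in E$:
\[
|P(\phi_k(z))-P(\Psi(x(z_1)))|\le Ck^{N/2+1-5N}=o(1),
\]
uniformly in $Q$. We change the variable $z_1$ into $x(z_1)$. Since $|x'|\le2k^{7N}$ on $\T$, we get $\|P\circ\phi_k\|_{H^2}^2\ge k^{-7N}/4$ for large $k$. The polynomials $P$ span a space of dimension $k^N$, so \eqref{lower} gives:
\[
a_{k^N}(C_{\phi_k})\ge\tfrac12\,k^{-4N}6^{-Nk}>7^{-Nk}
\]
for large $k$.
\end{proof}

\end{document}
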